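\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\maA{\mathcal A}
\newcommand\maC{\mathcal C}
\newcommand\maG{\mathcal G}
\newcommand\maL{\mathcal L}
\newcommand\maS{\mathcal S}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\Cio{\mathcal C^{\infty,0}}
\newcommand\pa{\partial}
\newcommand\bX{\mathbf X}
\newcommand\bY{\mathbf Y}
\newcommand\bZ{\mathbf Z}
\newcommand\Per{\operatorname{Per}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ad{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
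\numberwithin{equation}{section}

\title[Integration of Lie-Rinehart algebras]{Lie's third theorem for
continuous family groupoids and Schr\"odinger operators with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Lie-Rinehart algebras are associated to continuous family
groupoids, a question raised by Beschastnyi, Carvalho, Nistor, and Qiao. They
are the algebras that are complete, locally free, and spanned by generators of
automorphism groups, and that have no small periods. The periods contain the
monodromy groups of Crainic and Fernandes, and near zero they reduce to these
groups when the vector fields are Lipschitz. In general they are a stronger
obstruction: we give a non-integrable algebra of vector fields on the
two-sphere with log-Lipschitz generators and trivial monodromy. For structures
at infinity of low regularity, integrability is equivalent to the positivity of
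the injectivity radius of the universal covering. As an application, we extend
the groupoid construction of parametrices for $-\Delta+V$ from power-law
potentials to all smooth potentials on a domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the correspondence
\begin{equation}\label{eq.corr}
  \maG \longmapsto \big(\maA(\maG),\maL(\maG)\big)
\end{equation}
that assigns to a continuous family groupoid (\emph{CF-groupoid}, see
\cite{LMN,Paterson}) its Lie-Rinehart algebra of right invariant,
longitudinally smooth functions and vector fields. Beschastnyi, Carvalho,
Nistor, and Qiao \cite{BCNQ} used it to treat Schr\"odinger operators with
non-integer power-law potentials. Their main integration result
\cite[Theorem 3.3]{BCNQ} provides a CF-groupoid for the algebra generated by
\begin{equation}\label{eq.BCNQ}
  \phi(t)\pa_t \quad\text{and}\quad \psi(t)\pa_{x_k}
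\end{equation}
on the product of an interval with a closed manifold. They ask which
Lie-Rinehart algebras are \emph{integrable}, that is, lie in the range of
\eqref{eq.corr} up to isomorphism. We answer this question. Our results are the
following.

\begin{enumerate}[(i)]
\item \emph{A Lie-Rinehart algebra is integrable if, and only if, it is
geometric and has no small periods} (Theorem \ref{thm.main}). ``Geometric''
stands for three conditions of completeness, local freeness, and existence of
flows (Definition \ref{def.geom}). A period is a constant combination of the
elements of a local frame whose trajectory closes at time one and is
null-homotopic as an algebroid path. The conditions involve only the algebra,
and the periods need only be tested on a dense set. There is then a unique
$d$-simply connected integration.

\item If the generators are Lipschitz, or if the anchor has constant rank, the
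condition on periods reduces to the uniform discreteness of the monodromy
groups (Theorem \ref{thm.lip}). \emph{In general it does not.} There is a
non-integrable geometric algebra of vector fields on $S^2$ with log-Lipschitz
generators and only two orbits, both contractible (Example \ref{ex.cusp}).

\item A structure at infinity on a manifold $M_0$, whose compactification need
not be smooth, is integrable if, and only if, the universal covering of $M_0$
has positive injectivity radius (Theorem \ref{thm.inj}). Structures with
diagonal frames, among them \eqref{eq.BCNQ}, are always integrable (Corollary
\ref{cor.diag}).

\item For \emph{every} smooth potential $V$ on a domain of $\RR^n$, a multiple
of $-\Delta+V$ by a positive function is an elliptic operator on a Hausdorff
CF-groupoid with compact units, and $-\Delta+V$ has a parametrix described by
the corresponding calculus (Theorem \ref{thm.schr}). For power-law potentials
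this is \cite[Theorem 4.2]{BCNQ}.
\end{enumerate}

For smooth Lie algebroids the integration problem was solved by Crainic and
Fernandes \cite{CF}. Earlier, Douady and Lazard \cite{DL} had integrated
bundles of Lie algebras and Debord \cite{Debord} had integrated algebroids
whose anchor is injective on a dense set. By (ii), the literal analogues of the
theorems of Crainic--Fernandes and of Debord are false for CF-groupoids. What
fails is Yorke's lower bound \cite{Yorke} for the periods of closed
trajectories, which needs a Lipschitz constant. In other directions, Villatoro
\cite{Villatoro} has attached a set-theoretic groupoid of paths to any sheaf of
Lie-Rinehart algebras, and Shaltut \cite{Shaltut} has characterized the
Banach-Lie algebroids that integrate to local groupoids.

Our proof uses several known ideas. We construct the orbits by the method of
Sussmann \cite{Sussmann} and apply the theorem of \cite{CF} to each of them. We
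then glue the resulting groupoids by exponential charts, as Nistor
\cite{Nistor} did for stratified manifolds. The main difficulty is that the
space of units has no smooth structure with which to compare different orbits.
We compare them by means of a length estimate (Lemma \ref{lem.stab}).

We work over $\RR$; the complex algebras of \cite{BCNQ} are the
complexifications of ours. Unit spaces are $\sigma$-compact. As in the smooth
theory \cite{CF,DL}, the total space of a groupoid is not required to be
Hausdorff, and we also omit the paracompactness requirement of \cite{BCNQ}. We
do not characterize the algebras that have a Hausdorff integration.

\subsection*{Contents of the paper}
Section \ref{sec.geom} introduces geometric Lie-Rinehart algebras, their
orbits, and their paths. Section \ref{sec.main} states and proves the
integration theorem. Section \ref{sec.crit} derives the criteria in (ii) and
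(iii) and gives the counterexample. Section \ref{sec.schr} treats Schr\"odinger
operators.

\section{Continuous family groupoids and geometric Lie-Rinehart algebras}
\label{sec.geom}

\subsection{Continuous family groupoids}
Let $Z$ be a topological space. A function on an open subset of
$\RR^k\times Z$ is $\Cio$ if its derivatives of all orders in the $\RR^k$
variables are jointly continuous. The inverse function theorem and the theorem
on the dependence of solutions of ordinary differential equations on their data
hold in this class, with the usual proofs.

A \emph{CF-groupoid} is a topological groupoid $\maG$, with domain and range
maps $d,r$ and a locally compact, $\sigma$-compact Hausdorff space of units
$M$, that has the following structure.
\begin{itemize}
\item It is covered by charts $\kappa$, defined on open subsets of
$\RR^n\times M$, with $d(\kappa(v,x))=x$ and with $\Cio$ transition maps.
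\item The fibers $\maG_x:=d^{-1}(x)$ are Hausdorff.
\item The product $gh$ is $\Cio$, with $g\in\maG_{r(h)}$ as the smooth variable
and $h$ as the parameter.
\end{itemize}
Inversion transports this structure to the fibers of $r$, which gives the
formulation of \cite{BCNQ,Paterson}.

The tangent spaces of the $d$-fibers at the units form a vector bundle
$A\to M$, and right translation identifies $T_g\maG_{d(g)}$ with $A_{r(g)}$. A
section $X$ of $A$ thus extends to a right invariant vector field $\tilde X$.
By definition, $\maA(\maG)$ consists of the functions $u$ on $M$ such that
$u\circ r$ is $\Cio$, and $\maL(\maG)$ of the sections $X$ such that $\tilde X$
is $\Cio$. It suffices to check these conditions near the units. Indeed, if $j$
is a continuous local section of $d$ through $g_0$, then
$g\mapsto g\,j(d(g))^{-1}$ is $\Cio$, is a diffeomorphism on each fiber, and
takes $g_0$ to a unit.

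\subsection{Geometric Lie-Rinehart algebras}
A \emph{Lie-Rinehart algebra} $(\maA,\maL)$ consists of a commutative unital
algebra $\maA$ and a Lie algebra $\maL$ that is an $\maA$-module and acts on
$\maA$ by derivations, with $(uX)u'=u(Xu')$ and $[X,uY]=(Xu)Y+u[X,Y]$.

Let $M$ be the set of unital homomorphisms $\maA\to\RR$, with the topology of
pointwise convergence. The elements of $\maA$ define continuous functions on
$M$. We give $\maA$ the seminorms
\begin{equation}\label{eq.semi}
  u\longmapsto \sup_K|X_1\cdots X_ku|\,,\qquad
  K\subset M \text{ compact},\ k\ge0,\ X_i\in\maL\,.
\end{equation}
Let $\underline{\maA}$ be the sheaf of functions that agree locally with
elements of $\maA$. We call $X\in\maL$ \emph{exponentiable} if there is a
one-parameter group $\alpha_t$ of continuous algebra automorphisms of $\maA$
such that $\frac{d}{dt}\alpha_tu=\alpha_t(Xu)$ in $\maA$, for all $u$.

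\begin{definition}\label{def.geom}
The Lie-Rinehart algebra $(\maA,\maL)$ is \emph{geometric} if:
\begin{enumerate}
\item[(G1)] $M$ is locally compact and $\sigma$-compact, the map
$\maA\to\maC(M)$ is injective, and $\maA$ is complete for the seminorms
\eqref{eq.semi};
\item[(G2)] $\maL$ is the module of global sections of a locally free
$\underline{\maA}$-module of some finite rank $n$, whose underlying vector
bundle we denote by $A\to M$;
\item[(G3)] the values of the exponentiable elements span each fiber $A_x$.
\end{enumerate}
\end{definition}

When $M$ is compact and (G1) holds, (G2) says that $\maL$ is finitely generated
and projective of constant rank, by the Serre--Swan argument and the next
lemma. For the rest of this section, $(\maA,\maL)$ is geometric.

\begin{lemma}\label{lem.calc}
\begin{enumerate}
\item If $F\in\CI(\RR^m)$ and $u_i\in\maA$, then $F(u_1,\dots,u_m)\in\maA$.
\item If $K\subset U\subset M$, with $K$ compact and $U$ open, then some
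$\chi\in\maA$ with $0\le\chi\le1$ equals $1$ near $K$ and has compact support
in $U$.
\item The action and the bracket are local, and $\maA=\underline{\maA}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), approximate $F$ by polynomials in $\CI(\RR^m)$ and use completeness.
The topology of $M$ is defined by $\maA$, so (1) gives non-negative functions
with arbitrarily small support that are positive at a given point. Adding
finitely many and applying (1) again gives (2). Locality follows from (2) and
the Leibniz rule. If $u\in\underline{\maA}(M)$, a finite partition of unity
gives, for each compact $K$, an element $u_K\in\maA$ equal to $u$ near $K$. The
net $(u_K)$ is Cauchy, and its limit is $u$.
\end{proof}

Finitely many elements generate $\maL$ near a compact set, so $\maA$ is a
Fr\'echet algebra. It is dense in $\maC(M)$ by the Stone--Weierstrass theorem.
We write $\maL_c$ for the compactly supported elements of $\maL$. A
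\emph{frame at $x$} is an $n$-tuple in $\maL$ whose values form a basis of
$A_x$; it is then a basis of the sheaf near $x$. The functional
$u\mapsto(Xu)(x)$ depends only on $X(x)$. This defines a linear map $\rho_x$ on
$A_x$, and we set
\[
  T_x:=\rho_x(A_x)\,,\qquad \mathfrak g_x:=\ker\rho_x\,.
\]

\subsection{Orbits}
Let $X$ be exponentiable. Then $\alpha_t$ commutes with $X$, and
$(t,u)\mapsto\alpha_tu$ is continuous by the Banach--Steinhaus theorem. Hence
$\alpha_tu=u\circ\sigma^X_t$ for a continuous flow $\sigma^X$ on $M$. For a
tuple $\bX=(X_1,\dots,X_k)$ of exponentiable elements, let
\[
  \sigma^{\bX}_\tau:=\sigma^{X_k}_{\tau_k}\circ\dots\circ\sigma^{X_1}_{\tau_1}
  \,,\qquad\tau\in\RR^k\,.
\]
The map $\tau\mapsto u\circ\sigma^{\bX}_\tau\in\maA$ is smooth. We call the
maps $\tau\mapsto\sigma^{\bX}_\tau(x)$ \emph{plots}. The union of their images,
for fixed $x$, is the \emph{orbit} of $x$.

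\begin{lemma}\label{lem.transport}
Let $X$ be exponentiable, with flow $\sigma$. Suppose that
$[X,Y_j]=\sum_kc_{jk}Y_k$ on an open set containing $\sigma_s(x)$ for all $s$
between $0$ and $t$. Let $m$ be the invertible matrix solving
$\pa_tm=-m\,c(\sigma_tx)$, $m(0,x)=1$. Then
\begin{equation}\label{eq.transport}
  Y_j(u\circ\sigma_t)(x)=\sum_km_{jk}(t,x)\,(Y_ku)(\sigma_tx)\,,
  \qquad u\in\maA\,.
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_j(s):=(\alpha_sY_j\alpha_{t-s}u)(x)$ satisfy
$f_j'(s)=\sum_kc_{jk}(\sigma_sx)f_k(s)$. So $m(s,x)f(s)$ is constant. Compare
its values at $s=0$ and $s=t$.
\end{proof}

Subdividing the time interval, we see that $\sigma_t$ carries $T_x$ onto
$T_{\sigma_tx}$. Thus $\dim T_x$ is constant on each orbit, and the partial
derivatives of a plot $F$ at $\tau$, viewed as functionals on $\maA$, lie in
$T_{F(\tau)}$.

Let $\bZ$ be a frame at $x_0$ consisting of exponentiable elements. Repeated
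use of \eqref{eq.transport} gives, for $(\tau,x)$ near $(0,x_0)$,
\begin{equation}\label{eq.theta}
  \pa_{\tau_j}u(\sigma^{\bZ}_\tau x)
  =\sum_k\theta_{jk}(\tau,x)\,(Z_ku)(\sigma^{\bZ}_\tau x)\,,
  \qquad \theta(0,x)=1\,.
\end{equation}
The matrix $\theta$ is independent of $u$. It is $\Cio$, because its rows are
rows of products of solutions of linear equations with $\Cio$ coefficients.

\begin{proposition}\label{prop.orbit}
Each orbit $O$ is a connected, Hausdorff, second countable smooth manifold for
which the plots and the functions $u|_O$, $u\in\maA$, are smooth, and
$T_yO=T_y$. The restriction $A_O$ of $A$ to $O$ is a transitive Lie algebroid,
and restriction of elements of $\maL$ preserves brackets and anchors. Any set
of exponentiable elements that spans all fibers of $A$ has the same orbits.
\end{proposition}

\begin{proof}
Let $y\in O$ and $p:=\dim T_y$. Choose exponentiable $\bZ=(Z_1,\dots,Z_p)$ and
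$u\in\maA^p$ with $(Z_iu_j)(y)=\delta_{ij}$. Restrict the plot
$k_y(\tau):=\sigma^{\bZ}_\tau(y)$ to a ball on which $u\circ k_y$ is a
diffeomorphism onto its image.

We claim that a plot $F$ with $F(s_0)=y$ factors smoothly through $k_y$ near
$s_0$. Consider the plot $G(s,\tau):=\sigma^{\bZ}_\tau(F(s))$. Near $(s_0,0)$,
the map $u\circ G$ is a submersion. Therefore evaluation on $u$ maps the
$p$-dimensional space $T_{G(s,\tau)}$ onto $\RR^p$, and so is injective. It
follows that $d(f\circ G)$ vanishes on $\ker d(u\circ G)$ for every $f\in\maA$.
Take a neighborhood of $(s_0,0)$ in which the fibers of $u\circ G$ are
connected. Since $\maA$ separates points, $G$ is constant on these fibers. Now
$G(s,0)=F(s)$ and $G(s_0,\tau)=k_y(\tau)$, so
$F=k_y\circ(u\circ k_y)^{-1}\circ u\circ F$ near $s_0$. This proves the claim.

If the images of $k_y$ and $k_{y'}$ meet at $z$, both factor there through
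$k_z$. The factors are immersions between spaces of dimension $p$, hence local
diffeomorphisms. So the maps $k_y$ form an atlas with the stated properties.
The manifold $O$ is connected, and it is Hausdorff because it injects
continuously into $M$.

The charts can be built from any spanning set of exponentiable elements. The
orbits of such a set in $O$ are therefore open, so there is only one. Since $M$
is $\sigma$-compact, there is a countable spanning set. Hence $O$ is
$\sigma$-compact, and so second countable. Finally, the transition functions of
$A$, the structure functions of a frame, and the components $Xu_j$ of the
anchor belong to $\underline{\maA}$. They are thus smooth on $O$, and the
algebroid identities are inherited from $\maL$.
\end{proof}

\subsection{Paths, homotopies, and controls}
An \emph{$A$-path} is a smooth curve $a:[0,1]\to A_O$ whose anchor is the
velocity of its base curve. A \emph{homotopy} is a Lie algebroid morphism
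$a\,dt+b\,ds:T[0,1]^2\to A_O$ with $b=0$ for $t=0$ and $t=1$. We shall use the
following results of Crainic and Fernandes.

\begin{enumerate}[(a)]
\item In a homotopy, $b$ is determined by $a$ as the solution of a linear
differential equation in $t$ with zero initial value
\cite[Proposition 1.3]{CF}.
\item Let $A_O$ be integrable, with $d$-simply connected Lie groupoid $\maG_O$.
Then $A$-paths correspond to paths in the $d$-fibers starting at a unit, and
two $A$-paths are homotopic exactly when these paths have the same end point
\cite[Section 1]{CF}.
\item The \emph{monodromy group} $N_y$ consists of the central elements of the
Lie algebra $\mathfrak g_y$ whose constant path is homotopic to the zero path.
The transitive algebroid $A_O$ is integrable if, and only if, $N_y$ is discrete
for one $y\in O$ \cite[Theorem 4.1 and Section 5.2]{CF}.
\item Homotopic $A$-paths have the same linear holonomy
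\cite[Corollary 1.7]{CF}. In particular, $e^{\ad w}=1$ if the constant path
$w\in\mathfrak g_y$ is homotopic to the zero path.
\end{enumerate}

To move a path from one orbit to another, we write it in terms of $\maL$. A
\emph{control} is a finite sum $\xi=\sum_{i\le m}a^i(t)X_i$, with
$X_i\in\maL_c$ and $a^i\in\CI([0,1])$. In a \emph{family of controls} $\xi(s)$,
the $X_i$ are fixed and the $a^i$ are smooth in $(s,t)\in W\times[0,1]$, where
$W$ is open in a Euclidean space.

Given a family, we add elements $X_{m+1},\dots,X_N\in\maL_c$, with zero
coefficients, so that $X_1,\dots,X_N$ span $A$ over
$K:=\bigcup_{i\le m}\supp X_i$. We then fix $c_{ij}^k\in\maA$ with
$[X_i,X_j]=\sum_kc_{ij}^kX_k$ for $i\le m$ and $j\le N$.

By an \emph{action} on a manifold $P$ we mean a smooth map $r:P\to O$ and a Lie
algebra morphism $X\mapsto\tilde X$ from $\maL$ to vector fields on $P$, such
that $\widetilde{uX}=(u\circ r)\tilde X$ and $\tilde X(u\circ r)=(Xu)\circ r$.
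The orbit $O$ and the $d$-fibers of $\maG_O$ are examples.

\begin{proposition}\label{prop.control}
Let $\xi(s)$ be a family of controls.
\begin{enumerate}
\item The integral curve $t\mapsto\gamma(s,t,x)$ of $\xi(s)$ starting at $x$,
taken in the orbit of $x$, exists on $[0,1]$. The map
$\gamma:W\times[0,1]\times M\to M$ is continuous.
\item Let $b^k_l(s,t,x)$ solve
\begin{equation}\label{eq.var}
  \pa_tb_l^k=\pa_{s_l}a^k-\sum_{i,j}a^i\,b_l^j\,(c_{ij}^k\circ\gamma)\,,
  \qquad b_l^k|_{t=0}=0\,.
\end{equation}
For any action, the integral curves $g(s,t)$ of $\tilde\xi(s)$ starting at a
fixed point over $x$ satisfy $\pa_{s_l}g=\sum_kb_l^k\tilde X_k(g)$.
\item All $s$-derivatives of $b_l^k$ and of $u\circ\gamma$, $u\in\maA$, are
continuous in $(s,t,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The matrix $\theta$ in \eqref{eq.theta} is invertible near $(0,x_0)$. So
each $X_i$ lifts, along the maps $\tau\mapsto\sigma^{\bZ}_\tau(x)$, to a $\Cio$
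vector field in the variable $\tau$. Solve the lifted equation starting from
$\tau=0$. For $s$ in a compact set, $x$ near $x_0$, and any initial time, this
gives the integral curve on a time interval of uniform length, and shows that
it depends continuously on its data. Finitely many such neighborhoods cover
$K$, and outside $K$ the curves are constant. Composing finitely many short
steps proves (1).

(2) In local coordinates on $P$, put $z:=\sum_kb_l^k\tilde X_k(g)$. Equation
\eqref{eq.var} and the identity
$[\tilde X_i,\tilde X_j]=D\tilde X_j\cdot\tilde X_i-D\tilde X_i\cdot\tilde X_j$
give
\[
  \pa_tz=\sum_i(\pa_{s_l}a^i)\tilde X_i(g)+\sum_ia^iD\tilde X_i(g)\cdot z\,.
\]
The function $\pa_{s_l}g$ solves the same equation, and both vanish at $t=0$.

(3) Suppose that all the functions $u\circ\gamma$ have continuous
$s$-derivatives up to order $q$. Then so do the $b_l^k$, by \eqref{eq.var}. By
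(2) for $P=O$, we have
$\pa_{s_l}(u\circ\gamma)=\sum_kb_l^k\,(X_ku)\circ\gamma$, which gives order
$q+1$. The case $q=0$ is (1).
\end{proof}

The \emph{variations} of the family $\xi$ are the vectors
\[
  \beta^\xi_l(s,x):=\sum_kb_l^k(s,1,x)\,X_k(\gamma(s,1,x))
  \in A_{\gamma(s,1,x)}\,.
\]
Their components in any frame are $\Cio$. A family with $n$ parameters is
\emph{non-degenerate} at $(s,x)$ if its variations there form a basis.

A control $\xi$ and a point $x$ define the $A$-path
$t\mapsto\sum_ia^i(t)X_i(\gamma(t,x))$. We write $\xi_0\sim_x\xi_1$ if the
$A$-paths defined by $\xi_0$ and $\xi_1$ at $x$ are homotopic.

\begin{lemma}\label{lem.homotopy}
Every $A$-path is defined by a control. If $\xi_0\sim_x\xi_1$, there is a
family of controls $\zeta(s)$, $s\in\RR$, with $\zeta(0)=\xi_0$,
$\zeta(1)=\xi_1$, and $\beta^\zeta(s,x)=0$ for all $s$.
\end{lemma}

\begin{proof}
The base map of a path or of a homotopy has compact image. Choose
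$X_1,\dots,X_m\in\maL_c$ that span $A$ over this image and, in the second case,
include the elements occurring in $\xi_0$ and $\xi_1$. A smooth right inverse
of the surjection $\RR^m\to A$ along the base map gives smooth coefficients
$a^i$. This proves the first assertion. It also represents the homotopy by a
family of controls $\zeta'(s)$.

The controls $\xi_0$ and $\zeta'(0)$ define the same $A$-path at $x$, and hence
so do all their convex combinations. The same holds for $\xi_1$ and
$\zeta'(1)$. Join the three families and reparametrize in $s$. We obtain a
smooth family $\zeta$ whose $A$-paths at $x$ form a homotopy. Equation
\eqref{eq.var} is the equation of (a) written in the generators $X_k$. Hence
$\beta^\zeta(s,x)=b(s,1)=0$.
\end{proof}

\section{The general integration theorem}\label{sec.main}

\subsection{Periods and statement of the main result}
Let $(\maA,\maL)$ be geometric and let $\bY\in\maL_c^n$ be a frame at $x_0$.
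The elements $v\cdot\bY:=\sum_jv_jY_j$, $v\in\RR^n$, form a family of time
independent controls. Its variations at $(0,y)$ are the vectors $Y_j(y)$, so it
is non-degenerate near $(0,x_0)$.

\begin{definition}\label{def.per}
The set of \emph{periods} of $\bY$ at $y$ is
\[
  \Per_y(\bY):=\{v\in\RR^n\mid v\cdot\bY\sim_y0\}\,.
\]
We say that $(\maA,\maL)$ has \emph{no small periods on} $M'\subset M$ if every
$x_0\in M$ has a frame $\bY\in\maL_c^n$, a neighborhood $U$, and an
$\epsilon>0$ such that
\[
  \Per_y(\bY)\cap\{|v|<\epsilon\}=\{0\}\qquad\text{for all } y\in U\cap M'\,.
\]
\end{definition}

If $(v\cdot\bY)(y)\in N_y$, then $v$ is a period, and its trajectory is
constant. At the other extreme, if $\mathfrak g_y=0$, then $A_O=TO$. In that
case $v$ is a period exactly when the trajectory of $v\cdot\bY$ through $y$
closes at time one and is contractible in $O$.

\begin{theorem}\label{thm.main}
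For a Lie-Rinehart algebra $(\maA,\maL)$, the following are equivalent.
\begin{enumerate}
\item It is isomorphic to $(\maA(\maG),\maL(\maG))$ for some CF-groupoid
$\maG$.
\item It is geometric and has no small periods on $M$.
\item It is geometric and has no small periods on some dense subset of $M$.
\end{enumerate}
In this case, the condition of Definition \ref{def.per} holds for every frame,
and there is an integration with connected and simply connected $d$-fibers.
This integration is unique up to isomorphism, and it is second countable if $M$
is.
\end{theorem}

We prove (1)$\Rightarrow$(2) in Subsection \ref{ssec.nec},
(3)$\Rightarrow$(2) in Subsection \ref{ssec.stab}, and (2)$\Rightarrow$(1) in
the last two subsections. The implication (2)$\Rightarrow$(3) is trivial.

\subsection{The algebra of a CF-groupoid}\label{ssec.nec}
Let $\maG$ be a CF-groupoid with units $M$. We first show that its algebra has
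enough elements.

\begin{lemma}\label{lem.avg}
For every $x_0\in M$, the algebra $\maA(\maG)$ contains non-negative functions
that are positive at $x_0$ and have arbitrarily small support, and $\maL(\maG)$
contains a compactly supported frame at $x_0$.
\end{lemma}

\begin{proof}
A metric on $A$ gives right invariant, continuous, positive densities $d\mu$ on
the $d$-fibers. Fix a chart with image $D\ni x_0$ and fiber coordinates $v$.
Let $f\ge0$ be a $\Cio$ function on $D$ with $f(x_0)>0$ and compact support
$S$, extended by zero. Take $S$ so small that $S^{-1}\cup r(S)\subset D$.
Writing $R_h$ for right translation, set
\[
  \bar f(g):=\int_{\maG_{d(g)}}f(gh^{-1})\,d\mu(h)\,,\qquad
  \tilde Y_j(g):=\int_{\maG_{d(g)}}(R_h)_*\big[(f\pa_{v_j})(gh^{-1})\big]
  \,d\mu(h)\,.
\]
These are right invariant and vanish outside $r^{-1}(r(S))$.

Let $g$ range over a small compact neighborhood of a unit in $r(S)$. The pairs
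$(g,h)$ with $gh^{-1}\in S$ then form a compact subset of the Hausdorff space
$D\times D$. The integrands are supported in this set, and all their
derivatives in $g$ are jointly continuous. Differentiation under the integral
sign shows that $\bar f$ and $\tilde Y_j$ are $\Cio$ near the units, and hence
everywhere. Finally, $\bar f(x_0)>0$, and $\tilde Y_j(x_0)/\bar f(x_0)$ tends
to $\pa_{v_j}$ as $S$ shrinks to $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, (1)$\Rightarrow$(2)]
The algebra $\maA(\maG)$ is closed under locally finite sums and composition
with smooth functions, and its nowhere vanishing elements are invertible. By
Lemma \ref{lem.avg}, it defines the topology of $M$ and contains cutoff
functions and a proper function.

Every character is an evaluation. Indeed, its kernel contains a function with
compact zero set. If the kernel had no common zero, a finite sum of squares of
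its elements would be invertible, which is absurd. So the character space is
$M$.

In a chart, the coordinate fields are locally $\Cio$ combinations of the
$\tilde Y_j$. Hence the seminorms \eqref{eq.semi} control all fiber derivatives
of $u\circ r$, locally uniformly, and $\maA(\maG)$ is complete. This proves
(G1). Condition (G2) follows from the existence of frames and cutoffs.

Let $X\in\maL(\maG)$ have compact support. The integral curves of $\tilde X$
starting at units exist for a uniform time. By right invariance, $\tilde X$ is
complete. Its flow $e^{tX}$ commutes with right translations and is $\Cio$,
with $t$ among the smooth variables. Therefore
$(\alpha_tu)\circ r:=u\circ r\circ e^{tX}$ defines continuous automorphisms of
$\maA(\maG)$, and $t\mapsto\alpha_tu$ is differentiable with derivative
$\alpha_t(Xu)$. This proves (G3).

Compositions of these flows parametrize $\maG_x$ locally, and $r$ turns them
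into plots. So $r$ maps the component of $x$ in $\maG_x$ smoothly to the orbit
of $x$, and we have an action on that component. For a control $\xi$, the
integral curve of $\tilde\xi$ from the unit $x$ exists on $[0,1]$, for the same
reason as above. Let $E_\maG(\xi,x)$ be its end point. It is $\Cio$ in
families. Lemma \ref{lem.homotopy} and Proposition \ref{prop.control}(2) give
\begin{equation}\label{eq.inv}
  \xi_0\sim_x\xi_1\ \Longrightarrow\ E_\maG(\xi_0,x)=E_\maG(\xi_1,x)\,.
\end{equation}
Let $\bY$ be any compactly supported frame at $x_0$. By the inverse function
theorem, $(v,y)\mapsto E_\maG(v\cdot\bY,y)$ is injective near $(0,x_0)$. By
\eqref{eq.inv}, it takes the same value at $(v,y)$ and $(0,y)$ when
$v\in\Per_y(\bY)$. So there are no small periods.
\end{proof}

\subsection{Stability of homotopies}\label{ssec.stab}
From now on, $(\maA,\maL)$ is any geometric algebra. Call $x\in M$ \emph{good}
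if the algebroid $A_O$ of its orbit is integrable. For good $x$, let $\maG_x$
be the $d$-fiber of the $d$-simply connected groupoid $\maG_O$, and let
$E(\xi,x)\in\maG_x$ be the class of the $A$-path defined by $\xi$ at $x$.

Fix a continuous metric on $A$. It induces a continuous Riemannian metric on
each $\maG_x$. By Proposition \ref{prop.control}(2),
\begin{equation}\label{eq.dE}
  \pa_{s_l}E(\xi(s),x)=\beta^\xi_l(s,x)
\end{equation}
under the identification $T_g\maG_x=A_{r(g)}$. In the following lemma, $x_0$
need not be good.

\begin{lemma}\label{lem.stab}
Let $\xi(s)$ and $\eta(v)$ be families of controls. Assume that $\eta$ is
non-degenerate at $(v_0,x_0)$ and that $\xi(s_0)\sim_{x_0}\eta(v_0)$. Let
$\delta>0$. For all $(s,x)$ close enough to $(s_0,x_0)$, with $x$ good, there
is $v$ such that
\[
  |v-v_0|<\delta\quad\text{and}\quad E(\xi(s),x)=E(\eta(v),x)\,.
\]
\end{lemma}

\begin{proof}
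After decreasing $\delta$, there is $c>0$ such that
$|\sum_jw_j\beta^\eta_j(v,x)|\ge c|w|$ for all $w\in\RR^n$, all
$|v-v_0|\le\delta$, and all $x$ near $x_0$. For such good $x$, the map
$v\mapsto E(\eta(v),x)$ is a local diffeomorphism on this ball and multiplies
lengths by at least $c$. Hence every path in $\maG_x$ that starts at
$E(\eta(v_0),x)$ and has length less than $c\delta$ lifts to a path in the open
ball.

Let $\zeta$ be a family joining $\eta(v_0)$ to $\xi(s_0)$ as in Lemma
\ref{lem.homotopy}. Follow first the path $E(\zeta(s'),x)$, $0\le s'\le1$, and
then the image under $E(\xi(\cdot),x)$ of the segment from $s_0$ to $s$. This
joins $E(\eta(v_0),x)$ to $E(\xi(s),x)$. By \eqref{eq.dE}, the length is at
most
\[
  \int_0^1|\beta^\zeta(s',x)|\,ds'+C|s-s_0|\,,
\]
with $C$ independent of $x$ near $x_0$. This tends to $0$ as
$(s,x)\to(s_0,x_0)$, because $\beta^\zeta$ is continuous and vanishes for
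$x=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, (3)$\Rightarrow$(2)]
Suppose that there are no small periods on the dense set $M'$. Applying
Definition \ref{def.per} with $x_0=y\in M'$, we see that $N_y$ is discrete. By
(c), all points of $M'$ are good.

Now let $x_0\in M$ and take $\bY$, $U$, and $\epsilon$ as in Definition
\ref{def.per}. We may assume that $U$ is open and that $\eta(v):=v\cdot\bY$ is
non-degenerate on $\{|v|<\epsilon\}\times U$. Suppose that
$v_0\in\Per_{y_0}(\bY)$, with $y_0\in U$ and $0<|v_0|<\epsilon$. By Lemma
\ref{lem.stab} with $\xi=0$, and by (b), the points of $M'$ close to $y_0$ have
periods close to $v_0$. This is a contradiction.
\end{proof}

\subsection{Construction of the groupoid}
Assume (2). Then every point is good, and we define the abstract groupoid
\[
  \maG:=\bigsqcup_O\maG_O\,,
\]
the union being over all orbits. Each of its elements has the form $E(\xi,x)$.
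Let $\xi*\zeta$ be the control obtained by running $\zeta$ and then $\xi$,
after a fixed change of time that makes the result smooth. Let
$\bar\xi(t):=-\xi(1-t)$. The map $h_\zeta(x):=r(E(\zeta,x))$ is continuous by
Proposition \ref{prop.control}, and
\begin{equation}\label{eq.ops}
  E(\xi,h_\zeta(x))\,E(\zeta,x)=E(\xi*\zeta,x)\,,\qquad
  E(\xi,x)^{-1}=E(\bar\xi,h_\xi(x))\,.
\end{equation}

\begin{lemma}\label{lem.emb}
Every $x_0\in M$ has a frame $\bY\in\maL_c^n$, an open neighborhood $U'$, and a
ball $B\subset\RR^n$ centered at $0$ such that $e_y(v):=E(v\cdot\bY,y)$ is an
open embedding $B\to\maG_y$ for all $y\in U'$.
\end{lemma}

\begin{proof}
Take $\bY$, $U$, and $\epsilon$ from Definition \ref{def.per}. For $(v,y)$ near
$(0,x_0)$, the map $e_y$ is a local diffeomorphism at $v$. By \eqref{eq.dE},
the fields $\hat Y_j:=e_y^*\tilde Y_j$ are $\Cio$, and they equal $\pa_{v_j}$
at $v=0$. Let $\Phi(w,v,y)$ be the image of $v$ under the time one flow of
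$\sum_jw_j\hat Y_j$. Then $\Phi(0,v,y)=v$ and $\pa_w\Phi(0,0,x_0)=1$.

By the inverse function theorem, we can choose $B$ and $U'$ so that, for
$v,v'\in B$ and $y\in U'$, we have $z:=r(e_y(v))\in U$ and $v'=\Phi(w,v,y)$ for
some $|w|<\epsilon$. Then $e_y(v')=E(w\cdot\bY,z)\,e_y(v)$. If
$e_y(v')=e_y(v)$, then $w$ is a period at $z$. Hence $w=0$ and $v'=v$.
\end{proof}

Given $\bY$, $U'$, and $B$ as in the lemma and a control $\zeta$, put
$\eta(v):=(v\cdot\bY)*\zeta$ and
\begin{equation}\label{eq.chart}
  \kappa:B\times h_\zeta^{-1}(U')\to\maG\,,\qquad
  \kappa(v,x):=E(\eta(v),x)=e_{h_\zeta(x)}(v)\,E(\zeta,x)\,.
\end{equation}
These maps will be our charts. They are injective, their images cover $\maG$,
and each $\kappa(\cdot,x)$ is an open embedding into $\maG_x$. In particular,
$\eta$ is non-degenerate on the domain of $\kappa$.

\begin{lemma}\label{lem.trans}
Let $\xi(s)$ be a family of controls and let $\kappa$ be as in
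\eqref{eq.chart}. The set of $(s,x)$ for which $E(\xi(s),x)$ lies in the image
of $\kappa$ is open. On this set, the function $v(s,x)$ defined by
$E(\xi(s),x)=\kappa(v(s,x),x)$ is $\Cio$.
\end{lemma}

\begin{proof}
If $E(\xi(s_0),x_0)=\kappa(v_0,x_0)$, then $\xi(s_0)\sim_{x_0}\eta(v_0)$, by
(b). Lemma \ref{lem.stab} and the injectivity of $\kappa$ show that the set is
open and that $v$ is continuous. For fixed $x$, the function $v$ is smooth in
$s$, and \eqref{eq.dE} gives
\[
  \sum_j(\pa_{s_l}v_j)\,\beta_j^\eta(v,x)=\beta_l^\xi(s,x)\,.
\]
Write this in a frame and invert the matrix of the $\beta^\eta_j$. Locally we
obtain $\pa_sv=\Theta(s,v,x)$, where $\Theta$ is $\Cio$ with smooth variables
$(s,v)$. By induction, all $s$-derivatives of $v$ are continuous.
\end{proof}

\begin{proposition}\label{prop.CF}
The charts \eqref{eq.chart} make $\maG$ a CF-groupoid, which is second
countable if $M$ is. We have $\maA\subset\maA(\maG)$ and
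$\maL\subset\maL(\maG)$, compatibly with all the operations.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.trans}, the charts form a $\Cio$ atlas. We give $\maG$ the
topology for which they are open embeddings. The fibers keep their manifold
structures, and every map $(s,x)\mapsto E(\xi(s),x)$ is $\Cio$. In particular,
the unit map $x\mapsto E(0,x)$ is continuous. So is $r$, by Proposition
\ref{prop.control}(1). Inversion is continuous by \eqref{eq.ops}. In charts,
the product is
\[
  \kappa\big(v,r(\kappa'(v',x))\big)\,\kappa'(v',x)
  =E\big(\eta(v)*\eta'(v'),x\big)\,,
\]
which is $\Cio$, even with both $v$ and $v'$ as smooth variables. So $\maG$ is
a CF-groupoid.

Choose a countable subset of $\maL_c$ spanning all fibers of $A$. Since the
$d$-fibers are connected, compositions of the corresponding flows give
countably many continuous maps $\RR^k\times M\to\maG$ whose images cover
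$\maG$. Thus $\maG$ is $\sigma$-compact and is covered by countably many
charts. This gives the statement on second countability.

For $u\in\maA$, the function $u\circ r\circ\kappa$ is $\Cio$ by Proposition
\ref{prop.control}(3). For $X\in\maL$, the components of $\tilde X$ in the
chart $\kappa$ are those of $X\circ r\circ\kappa$ in the basis $\beta^\eta_j$,
so they are $\Cio$ as well. The operations agree because they agree on each
orbit.
\end{proof}

\subsection{Identification of the algebra and uniqueness}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
We show that $\maA(\maG)\subset\maA$ by smoothing along the flows. Fix $x_0$,
the chart $\kappa(v,y)=e_y(v)$, and a frame $\bZ$ at $x_0$ of exponentiable
elements. For $f\in\maC(M)$, write $\hat f:=f\circ r\circ\kappa$. Let
$\Lambda(\tau,v,y)$ be the point reached from $v$, in the chart, by following
$\tilde Z_1,\dots,\tilde Z_n$ for the times $\tau_1,\dots,\tau_n$. Near
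$(0,0,x_0)$, the map $\Lambda$ is $\Cio$, satisfies $\Lambda(0,v,y)=v$, and is
a diffeomorphism in $\tau$.

Let $\varphi_\delta$ be a standard mollifier on $\RR^n$ and put
$J_\delta f:=\int\varphi_\delta(\tau)\,f\circ\sigma^{\bZ}_\tau\,d\tau$. Since
$\maA$ is complete, $J_\delta\maA\subset\maA$. For small $\delta$ and for
$(v,y)$ in a fixed neighborhood of $(0,x_0)$,
\begin{equation}\label{eq.moll}
  \widehat{J_\delta f}(v,y)
  =\int\varphi_\delta(\tau)\,\hat f(\Lambda(\tau,v,y),y)\,d\tau
  =\int k_\delta(v,v',y)\,\hat f(v',y)\,dv'\,.
\end{equation}
Here $k_\delta$ comes from the change of variables $v'=\Lambda(\tau,v,y)$. It
is $\Cio$ and compactly supported in $v'$. Let $\chi\in\maA$ equal $1$ near
$x_0$ and have small compact support. For $u\in\maA$, each seminorm of $\chi u$
is bounded in terms of finitely many of the numbers
$\sup_{y\in\supp\chi}|\pa_v^\nu\hat u(0,y)|$.

Let $f\in\maA(\maG)$, and choose $f_j\in\maA$ converging to $f$ uniformly on
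compact sets. The second integral in \eqref{eq.moll} shows that
$(\chi J_\delta f_j)_j$ is Cauchy in $\maA$. So $\chi J_\delta f\in\maA$. Since
$\hat f$ is $\Cio$, the first integral shows that $\chi J_\delta f$ is Cauchy
in $\maA$ as $\delta\to0$. Its limit is $\chi f$. Thus $f$ belongs to $\maA$
locally, and $f\in\maA$ by Lemma \ref{lem.calc}. Expanding in frames, we also
get $\maL(\maG)=\maL$. This proves (2)$\Rightarrow$(1).

Finally, let $\maG'$ be another integration. Its units are identified with $M$
by Subsection \ref{ssec.nec}. By \eqref{eq.inv} and \eqref{eq.ops}, the formula
$F(E(\xi,x)):=E_{\maG'}(\xi,x)$ defines a morphism $F:\maG\to\maG'$. It is
$\Cio$ and matches the fields $\tilde X$ of the two groupoids, so it is a local
$\Cio$-homeomorphism. For $g'\in\maG'_x$ and a compactly supported frame $\bY$
at $r(g')$, the map $\tau\mapsto e^{\tau_nY_n}\cdots e^{\tau_1Y_1}g'$
parametrizes a neighborhood of $g'$ by a ball. Since $F$ intertwines the flows,
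the preimage of this neighborhood is the disjoint union of the corresponding
balls through the points of $F^{-1}(g')$. So $F$ is a covering from $\maG_x$
onto the component of $x$ in $\maG'_x$. If the fibers of $\maG'$ are connected
and simply connected, $F$ is an isomorphism.
\end{proof}

\section{Integrability criteria and a counterexample}\label{sec.crit}

\subsection{The Lipschitz case and the regular case}
We first give two situations in which all small periods come from monodromy.
The estimate in the proof is a form of Yorke's argument \cite{Yorke}.

\begin{theorem}\label{thm.lip}
Let $(\maA,\maL)$ be geometric. Assume that every point has a neighborhood $U$
on which one of the following holds:
\begin{enumerate}
\item there are a frame $\bY$ and a map $u\in\maA^m$, injective on $U$, such
that $|Y_ju(x)-Y_ju(y)|\le C|u(x)-u(y)|$ for all $j$ and all $x,y\in U$;
\item $\dim T_y$ is constant.
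\end{enumerate}
Then $(\maA,\maL)$ is integrable if, and only if, some neighborhood of the zero
section of $A$ meets each $N_y$ only in $0$. It suffices that this hold for $y$
in a dense set. In particular, $(\maA,\maL)$ is integrable if
$\mathfrak g_y=0$ on a dense set.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.main}, it is enough to show that $(v\cdot\bY)(y)\in N_y$
whenever $v\in\Per_y(\bY)$ is small and $y$ is near a given point $x_0$. We may
take $\bY$ compactly supported. In case (2), take any such frame, and choose
$Z_i\in\maL$ and $u_i\in\maA$, $1\le i\le\dim T_{x_0}$, with
$Z_iu_j=\delta_{ij}$ near $x_0$.

The trajectory $\gamma$ of $v\cdot\bY$ from $y$ stays near $x_0$. The function
$h:=u\circ\gamma$ satisfies $h'=\sum_jv_j(Y_ju)\circ\gamma$, and therefore
\[
  |h''|\le C'|v|\,|h'|\,.
\]
In case (1) this follows from the Lipschitz condition. In case (2) it follows
from $\gamma'=\sum_ih_i'Z_i(\gamma)$. Since $\gamma$ is closed,
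$\int_0^1h'=0$, and so $\max|h'|\le\max|h''|$. If $C'|v|<1$, we get $h'=0$, and
in both cases $\gamma$ is constant.

Thus $w:=(v\cdot\bY)(y)$ lies in $\mathfrak g_y$, and $e^{\ad w}=1$ by (d). The
structure functions of $\bY$ are bounded near $x_0$, so $\|\ad w\|\le C''|v|$.
For small $v$ this forces $\ad w=0$. Hence $w\in N_y$.
\end{proof}

\subsection{Structures at infinity}
Let $M$ be a compact Hausdorff space containing a connected smooth manifold
$M_0$ as a dense open subset. Let $X_1,\dots,X_N$ be complete smooth vector
fields that span $TM_0$ and whose flows extend to continuous flows on $M$. Let
$\maA^{(k)}$ be the Banach algebra of $\maC^k$ functions $u$ on $M_0$ such that
all $X_{i_1}\cdots X_{i_j}u$, $0\le j\le k$, extend continuously to $M$. Put
\[
  \maA:=\bigcap_k\maA^{(k)}\,,\qquad\maL:=\sum_i\maA X_i\,.
\]
In this setting, (G3) comes for free.

\begin{proposition}\label{prop.inf}
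Assume that $[X_i,X_j]\in\maL$ for all $i,j$. Then the flows of the $X_i$
preserve $\maA$. If, in addition, $\maA$ separates the points of $M$ and $\maL$
is projective, then $(\maA,\maL)$ is geometric, its character space is $M$, and
$M_0$ is an orbit with $A_{M_0}=TM_0$.
\end{proposition}

\begin{proof}
Let $\alpha_t$ be composition with the flow of $X=X_i$, and write
$[X,X_j]=\sum_kc_{jk}X_k$ with $c_{jk}\in\maA$. The group $\alpha_t$ is
strongly continuous on $\maA^{(0)}=\maC(M)$. Suppose that it is a strongly
continuous group on $\maA^{(k)}$. Then the solution of $m'=-m\,\alpha_t(c)$,
$m(0)=1$, is a continuous curve of matrices over $\maA^{(k)}$. On $M_0$, the
proof of Lemma \ref{lem.transport} gives an identity between tangent vectors,
so that
\[
  X_j\alpha_tu=\sum_lm_{jl}(t)\,\alpha_t(X_lu)\,,\qquad u\in\maC^1(M_0)\,.
\]
Hence $\alpha_t$ is a strongly continuous group on $\maA^{(k+1)}$, and by
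induction on $\maA$. The formula $\alpha_tu-u=\int_0^t\alpha_s(Xu)\,ds$ shows
that it is differentiable there, with generator $X$.

The algebra $\maA$ is complete, and its nowhere vanishing elements are
invertible. If it separates points, its character space is therefore $M$. If
$\maL$ is projective, its rank is locally constant and equals $\dim M_0$ on a
dense set, which gives (G2). The statement about $M_0$ follows from Proposition
\ref{prop.orbit}.
\end{proof}

When all the hypotheses of the proposition hold, we call $(\maA,\maL)$ a
\emph{structure at infinity} on $M_0$. A Riemannian metric on $M_0$ is
\emph{compatible} if it comes from a metric on $A$ with
$\langle\maL,\maL\rangle\subset\maA$. Such metrics exist, by a partition of
unity. Their Christoffel symbols in a frame belong to $\underline{\maA}$, by
the Koszul formula, so their curvature is bounded.

For smooth Lie structures at infinity, Ammann, Lauter, and Nistor \cite{ALN}
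conjectured that the injectivity radius is positive. Bui \cite{Bui} deduced
this from the existence of an integrating Lie groupoid, and the first half of
the next proof follows his idea. In our setting integrability can fail, and the
implication has a converse.

\begin{theorem}\label{thm.inj}
A structure at infinity on $M_0$ is integrable if, and only if, the universal
covering of $M_0$ has positive injectivity radius for one (equivalently, every)
compatible metric.
\end{theorem}

\begin{proof}
Suppose that the structure is integrable, and let $\maG$ be its $d$-simply
connected integration. For $y\in M_0$, the map $r:\maG_y\to M_0$ is the
universal covering. The right invariant metric on the $d$-fibers is $\Cio$, and
finitely many charts cover the compact set of units. So the unit $y\in\maG_y$
is the center of a coordinate ball of fixed size in which the metric, its
inverse, and their derivatives are bounded independently of $y$. This bounds
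the injectivity radius at $y$ from below, uniformly. Deck transformations give
the same bound at all points.

Conversely, suppose that the injectivity radius of the covering is positive.
Since the curvature is bounded, the Hessian comparison theorem gives $R>0$ such
that, for every point $p$ of the covering, $f_p:=\frac12\dist(p,\cdot)^2$ is
smooth with Hessian at least $\frac12$ on the ball of radius $R$ about $p$. Let
$\bY$ be a frame that is orthonormal near $x_0\in M$. Suppose that $v\ne0$ is a
small period at a point $y\in M_0$ near $x_0$. The trajectory of $v\cdot\bY$
through $y$ is contractible, so it lifts to a smooth $1$-periodic curve
$\gamma$ in the covering. We have $|\gamma'|=|v|$ and
$|\nabla_{\gamma'}\gamma'|\le C|v|^2$. Taking $p=\gamma(0)$, we obtain
\[
  (f_p\circ\gamma)''\ge\tfrac12|v|^2-C|v|^3>0
\]
when $|v|<\min(R,1/(2C))$. This is impossible for a periodic function. So there
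are no small periods on the dense set $M_0$, and Theorem \ref{thm.main}
applies.
\end{proof}

\begin{corollary}\label{cor.diag}
Consider a structure at infinity. Suppose that every point of $M$ has a
neighborhood $U$, a frame $\bY$, and smooth functions $x_1,\dots,x_n$ on
$U\cap M_0$ such that the matrix $(Y_ix_j)$ is diagonal and invertible on
$U\cap M_0$. Then the structure is integrable.
\end{corollary}

\begin{proof}
If $v_j\neq0$, then $x_j$ is strictly monotone along the trajectories of
$v\cdot\bY$ in $U\cap M_0$. So there are no small periods on $M_0$.
\end{proof}

\begin{example}
Consider \eqref{eq.BCNQ} on $M=I\times M_1$, where $I$ is a compact interval
and $M_1$ is closed and connected. In \cite{BCNQ}, the functions $\phi$ and
$\psi$ are smooth and positive in the interior, $X=\phi\pa_t$ is complete, and
$\psi$, $X\psi/\psi$, and all their $X$-derivatives are continuous on $I$. For
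a vector field $Z$ on $M_1$, the flows of $X$ and $\psi Z$ extend to $M$, and
\[
  [X,\psi Z]=(X\psi/\psi)\,\psi Z\,,\qquad
  [\psi Z,\psi Z']=\psi\cdot\psi[Z,Z']\,.
\]
The algebra $\maA$ contains $\CI(M_1)$ and the smooth functions of $t$ that are
constant near each end, so it separates points. The fields \eqref{eq.BCNQ} are
diagonal local bases of $\maL$. Corollary \ref{cor.diag} thus contains the
integrability statement of \cite[Theorem 3.3]{BCNQ}.
\end{example}

\subsection{A non-integrable algebra with trivial monodromy}

\begin{example}\label{ex.cusp}
Let $M=S^2$, $p\in M$, and $M_0=M\smallsetminus\{p\}$. Let $(t,\vartheta)$,
$t<1/2$, be polar coordinates at $p$, and put $L:=\log(1/t)$. Let $\chi(t)$ be
a cutoff function equal to $1$ near $p$. Consider
\[
  X:=\chi\,t\pa_t\,,\qquad Y:=\chi\,L\,\pa_\vartheta\,,
\]
together with finitely many compactly supported vector fields on $M_0$, so that
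all of them span $TM_0$.

The field $X$ is smooth on $S^2$, and the flow of $Y$ rotates each circle
$t=\mathrm{const}$. So all the flows extend to $M$ and fix $p$. Near $p$ we
have
\[
  [X,Y]=-L^{-1}Y\,,\qquad X(L^{-k})=kL^{-k-1}\,,\qquad Y(L^{-k})=0\,.
\]
Hence $\chi L^{-1}\in\maA$ and all brackets lie in $\maL$. The algebra $\maA$
contains $\CI_c(M_0)$, so it separates points. The module $\maL$ is projective,
since $(X,Y)$ is a basis near $p$. We thus have a structure at infinity.

Its orbits are the plane $M_0$ and the point $p$. Both orbit algebroids are
integrable, all monodromy groups vanish, and $\mathfrak g_y=0$ on the dense set
$M_0$. However, the circles $t=\mathrm{const}$ are contractible in $M_0$, and
so
\[
  \big(0,\,2\pi/\log(1/t)\big)\in\Per_{(t,\vartheta)}(X,Y)
\]
for small $t$. These periods tend to $0$ as $t\to0$. By Theorem \ref{thm.main},
\emph{no CF-groupoid integrates $(\maA,\maL)$.}

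Near $p$, the Cartesian coordinates belong to $\underline{\maA}$, and
$Y=\log(1/|x|)(x_1\pa_{x_2}-x_2\pa_{x_1})$ is log-Lipschitz. So the Lipschitz
condition in Theorem \ref{thm.lip} cannot be replaced by a H\"older condition
with any exponent less than one.
\end{example}

\section{Schr\"odinger operators with general potentials}\label{sec.schr}

Let $\Omega\subset\RR^n$ be open and connected, and let $H:=-\Delta+V$, where
$V\in\CI(\Omega)$ is real. A \emph{scale} for $V$ is a smooth function $\ell>0$
on $\Omega$ such that, for all multi-indices $\nu$,
\begin{equation}\label{eq.scale}
  \ell\le C\dist(\cdot,\RR^n\smallsetminus\Omega)\,,\qquad
  |\pa^\nu\ell|\le C_\nu\ell^{1-|\nu|}\,,\qquad
  |\pa^\nu V|\le C_\nu\ell^{-2-|\nu|}\,.
\end{equation}
For the potentials of \cite{BCNQ}, which behave like $|x|^{-a}$ at $0$ and like
$|x|^{a'}$ at infinity, one can take $\ell=|x|^{\max(1,a/2)}$ near $0$ and
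$\ell=|x|^{-\max(0,a'/2)}$ near infinity. For a singularity $V=e^{1/|x|}$, or
$V=|x|^{-a(x/|x|)}$ with a smooth exponent $a>2$, one can take $\ell=V^{-1/2}$
near $0$. The next lemma is in the spirit of Greene's construction of metrics
of bounded curvature \cite{Greene}.

\begin{lemma}\label{lem.scale}
Every $V\in\CI(\Omega)$ has a scale.
\end{lemma}

\begin{proof}
Let $(K_j)_{j\ge0}$ be compact sets exhausting $\Omega$, each in the interior
of the next. Let $j(x)$ be the least $j$ with $x\in K_j$. On $\Omega$, put
\[
  \delta_0(x):=\min\Big\{\dist(x,\RR^n\smallsetminus\Omega),\
  \big(1+\max_{|\nu|\le j(x)}|\pa^\nu V(x)|\big)^{-1}\Big\}\,,
\]
and put $\delta_0:=0$ elsewhere. The function
$\delta(x):=\inf_y(\delta_0(y)+|x-y|)$ is $1$-Lipschitz, positive on $\Omega$,
and at most $\delta_0\le1$. Outside $K_{|\nu|}$ we have
$|\pa^\nu V|\le\delta^{-1}\le\delta^{-2-|\nu|}$.

The distance from $(x,0)$ to the closed set
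$F:=\{(y,s)\mid s\ge\delta(y)\}\subset\RR^{n+1}$ lies between
$\delta(x)/\sqrt2$ and $\delta(x)$. By \cite[Chapter VI, Theorem 2]{Stein},
there is a smooth function on the complement of $F$ that is comparable to
$\dist(\cdot,F)$ and whose derivatives of order $k$ are
$O(\dist(\cdot,F)^{1-k})$. Its restriction to $\Omega\times\{0\}$ is a scale.
\end{proof}

For a Hausdorff CF-groupoid $\maS$, let $\Diff(\maS)$ be the algebra generated
by $\maA(\maS)$ and $\maL(\maS)$. Let $\Psi^m(\maS)$ be the space of right
invariant, continuous families of pseudodifferential operators of order $m$ on
the $d$-fibers, with compactly supported convolution kernels. When the units
are compact, an elliptic element of $\Psi^m(\maS)$ has an inverse in
$\Psi^{-m}(\maS)$ modulo $\Psi^{-\infty}(\maS)$; see \cite{LMN}.

\begin{theorem}\label{thm.schr}
Let $V\in\CI(\Omega)$ be any real potential and let $\ell$ be any scale for
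$V$. There are a metrizable compactification $M$ of $\Omega$ and a Hausdorff,
second countable CF-groupoid $\maS$ with units $M$ such that:
\begin{enumerate}
\item $\Omega$ is invariant, the restriction of $\maS$ to $\Omega$ is the pair
groupoid, and $\maL(\maS)$ is free with basis $\ell\pa_1,\dots,\ell\pa_n$;
\item $\ell^2H$ is an elliptic element of $\Diff(\maS)$;
\item there is $Q\in\Psi^{-2}(\maS)$ such that, as operators on $\Omega$,
\[
  H(Q\ell^2)-1\,,\ \ (Q\ell^2)H-1\ \in\ \Psi^{-\infty}(\maS)\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The compactification.} Extended by zero, $\ell$ is Lipschitz on $\RR^n$.
So the fields $X_i:=\ell\pa_i$ are complete on $\Omega$. They satisfy
$[X_i,X_j]=(\pa_i\ell)X_j-(\pa_j\ell)X_i$. Let $\mathcal F$ be the countable
set consisting of the functions $\pa_i\ell$ and $\ell^2V$ and all their
iterated $X$-derivatives. These functions are bounded, by \eqref{eq.scale}.

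Let $\mathcal B$ be the uniformly closed unital algebra generated by
$\CI_c(\Omega)$ and the functions $f\circ\sigma$, where $f\in\mathcal F$ and
$\sigma$ is a finite composition of flows of the $X_i$. By
\eqref{eq.transport}, the flows preserve the class of bounded functions whose
first $X$-derivatives are bounded. On this class they act continuously in the
uniform norm. Therefore $\mathcal B$ is separable, and the flows act strongly
continuously on it. Its spectrum $M$ is a metrizable compactification of
$\Omega$ to which the flows extend.

We apply Proposition \ref{prop.inf}. The algebra $\maA$ contains $\mathcal F$,
so the brackets lie in $\maL$ and the flows preserve $\maA$. Thus $\maA$
contains the generators of $\mathcal B$ and separates the points of $M$. The
module $\maL$ is free on the diagonal frame $(X_i)$. By Corollary
\ref{cor.diag}, there is a $d$-simply connected integration $\maG$.

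\emph{A Hausdorff quotient.} On the dense subset $d^{-1}(\Omega)$ of $\maG$,
put
\[
  \lambda(g):=\frac{\ell(r(g))}{\ell(d(g))}\,,\qquad
  w(g):=\frac{r(g)-d(g)}{\ell(d(g))}\in\RR^n\,.
\]
Let $g=E(\xi,x)$ with $\xi=\sum_ia^iX_i$, and define
\[
  \lambda_t:=\exp\int_0^t\sum_ia^i(t')\,(\pa_i\ell)(\gamma(t',x))\,dt'\,.
\]
Then $\lambda(g)=\lambda_1$ and $w(g)=\int_0^1\lambda_t\,a(t)\,dt$. These
formulas make sense for all $x\in M$. By Proposition \ref{prop.control}(3),
they extend $\lambda$ and $w$ to $\Cio$ functions in the charts
\eqref{eq.chart} built from such controls, and these charts cover $\maG$. The
extensions agree on overlaps, by density, and $\lambda>0$. Again by density,
\[
  \tilde X_iw_j=\lambda\,\delta_{ij}\,,\qquad
  w(gh)=w(h)+\lambda(h)w(g)\,,\qquad w(g^{-1})=-w(g)/\lambda(g)\,.
\]

The first identity shows that $\pi:=(w,d)$ is a local $\Cio$-homeomorphism of
$\maG$ onto an open set $\maS\subset\RR^n\times M$. If $j$ and $j'$ are local
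inverses of $\pi$ with the same domain, then $r\circ j=r\circ j'$ and
$\lambda\circ j=\lambda\circ j'$ over $\Omega$, and hence everywhere. So $r$
and $\lambda$ descend to $\maS$. By the other two identities, so do the product
and the inverse. Thus $\maS$ is a Hausdorff, second countable CF-groupoid with
the same Lie-Rinehart algebra as $\maG$. Over $\Omega$, the map
$(w,x)\mapsto(x+\ell(x)w,x)$ identifies it with $\Omega\times\Omega$. This
proves (1).

\emph{The parametrix.} Statement (2) follows from
\[
  P:=\ell^2H=-\sum_iX_i^2+\sum_i(\pa_i\ell)X_i+\ell^2V\,.
\]
We conclude as in \cite[Section 4]{BCNQ}. Let $Q\in\Psi^{-2}(\maS)$ be a
parametrix of $P$. Then $(Q\ell^2)H-1=QP-1$ and
$H(Q\ell^2)-1=\ell^{-2}(PQ-1)\ell^2$. This conjugation multiplies the
convolution kernel by the $\Cio$ function $\lambda^{-2}$, so it preserves
$\Psi^{-\infty}(\maS)$.
\end{proof}

The metric $\ell^{-2}dx^2$ has bounded geometry, so a parametrix acting on
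$\Omega$ can also be obtained from the uniform calculus \cite{Shubin}. Theorem
\ref{thm.schr} adds the groupoid: the operator $\ell^2H$, its parametrix, and
the remainders extend to continuous invariant families over the compact
metrizable space $M$, as they do in \cite{BCNQ} for power laws.

\begin{thebibliography}{99}

\bibitem{ALN} B. Ammann, R. Lauter, and V. Nistor, \emph{On the geometry of
Riemannian manifolds with a Lie structure at infinity}, Int. J. Math. Math.
Sci. (2004), 161--193.

\bibitem{BCNQ} I. Beschastnyi, C. Carvalho, V. Nistor, and Y. Qiao,
\emph{Schr\"odinger operators with non-integer power-law potentials and
Lie-Rinehart algebras}, arXiv:2412.19290.

\bibitem{Bui} Q.-T. Bui, \emph{Injectivity radius of manifolds with a Lie
structure at infinity}, arXiv:2010.02764.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie
brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

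\bibitem{Debord} C. Debord, \emph{Holonomy groupoids of singular foliations},
J. Differential Geom. \textbf{58} (2001), 467--500.

\bibitem{DL} A. Douady and M. Lazard, \emph{Espaces fibr\'es en alg\`ebres de
Lie et en groupes}, Invent. Math. \textbf{1} (1966), 133--151.

\bibitem{Greene} R. E. Greene, \emph{Complete metrics of bounded curvature on
noncompact manifolds}, Arch. Math. (Basel) \textbf{31} (1978), 89--95.

\bibitem{LMN} R. Lauter, B. Monthubert, and V. Nistor,
\emph{Pseudodifferential analysis on continuous family groupoids}, Doc. Math.
\textbf{5} (2000), 625--655.

\bibitem{Nistor} V. Nistor, \emph{Groupoids and the integration of Lie
algebroids}, J. Math. Soc. Japan \textbf{52} (2000), 847--868.

\bibitem{Paterson} A. L. T. Paterson, \emph{Continuous family groupoids},
Homology Homotopy Appl. \textbf{2} (2000), 89--104.

\bibitem{Shaltut} A. G. Shaltut, \emph{Local integration of Banach-Lie
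algebroids}, arXiv:2612.04748.

\bibitem{Shubin} M. A. Shubin, \emph{Spectral theory of elliptic operators on
noncompact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\bibitem{Sussmann} H. J. Sussmann, \emph{Orbits of families of vector fields
and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180}
(1973), 171--188.

\bibitem{Villatoro} J. Villatoro, \emph{On sheaves of Lie-Rinehart algebras},
arXiv:2010.15463.

\bibitem{Yorke} J. A. Yorke, \emph{Periods of periodic solutions and the
Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
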